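\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\GG}{\mathbb G}
\newcommand{\G}{\mathrm G}
\newcommand{\E}{\mathcal E}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\newcommand{\MV}{\mathcal M_V}
\newcommand{\ee}{\varepsilon}
\newcommand{\dirac}{\boldsymbol\delta}
\DeclareMathOperator{\dist}{dist}
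\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Tail}{Tail}
\DeclareMathOperator{\Capa}{Cap}

\begin{document}

\title{The fractional Schr\"odinger equation with arbitrary nonnegative potentials. Optimal data and a Wiener criterion for uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider distributional solutions of $\Ds u+Vu=\mu$ that vanish outside an arbitrary bounded open set $\Omega\subset\R^n$, for an arbitrary Borel potential $V\ge0$. We estimate the Green function from above and below in terms of the torsion function, with constants that depend only on $n$ and $s$. This gives a necessary and sufficient condition for the existence of nonnegative solutions. For every potential that admits such solutions, in particular for every $V\in L^1_{loc}(\Omega)$, we prove that uniqueness holds without any boundary condition if and only if a capacitary series converges at each boundary point. When uniqueness fails we describe all nonnegative solutions and, in $C^{1,1}$ domains, we find the trace condition that restores it. Explicit thresholds follow for super-singular potentials.
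\end{abstract}

\tableofcontents

\section{Introduction}

The boundary behaviour of solutions is one of the points where nonlocal elliptic equations depart most from the classical theory. The model operator is the fractional Laplacian
\begin{equation}
\Ds u(x)=P.V.\int_{\R^n}\big(u(x)-u(y)\big)J(x-y)\,dy,\qquad J(x)=c_{n,s}|x|^{-n-2s},
\end{equation}
with $0<s<1$. This paper is about the problem
\begin{equation}\label{P}\tag{P}
\begin{dcases}
\Ds u+Vu=\mu & \Omega,\\
u=0 & \R^n\setminus\Omega,
\end{dcases}
\end{equation}
where $\Omega\subset\R^n$, $n\ge2$, is a bounded open set, $V:\Omega\to[0,\infty]$ is a Borel function, and $\mu$ is a locally integrable function or a Radon measure in $\Omega$. We write $\delta(x)=\dist(x,\Omega^c)$.

Our starting point is the main theorem of D\'iaz, G\'omez-Castro and V\'azquez \cite[Section 4]{DGV}. If $\Omega$ is of class $C^2$ and $V\in L^1_{loc}(\Omega)$, then \eqref{P} has exactly one very weak solution for each datum in $L^1(\Omega;\delta^s)$. The case $V=0$ is due to Chen and V\'eron \cite{CV}. Measure data were later treated by G\'omez-Castro and V\'azquez \cite{GV} for potentials with isolated singularities. Klimsiak \cite{Kl} found a necessary and sufficient condition for solvability when the potential is a smooth measure; see Orsina and Ponce \cite{OP} for $s=1$. In these works the size of the data is measured as for $V=0$, and the boundary condition is built into the notion of solution. Two questions remain. Which data can be allowed for a given $V$? When is a boundary condition needed? We answer both, with no regularity assumption on $\Omega$ or $V$.

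The answers involve the torsion function $\zeta$, which is the integral of the Green function $\GG_V$ of \eqref{P} in one variable, and its tails
\begin{equation}\label{Lambda}
\Lambda(z,r)=1+\int_{|y-z|>r}\frac{\zeta(y)}{|y-z|^{n+2s}}\,dy,\qquad \Lambda(z)=\Lambda(z,0)\in[1,\infty].
\end{equation}
In Theorem \ref{thm:green} we prove that
\begin{equation}\label{green}
\GG_V(x,y)\asymp\frac{\zeta(x)\,\zeta(y)}{|x-y|^{n+2s}\,\Lambda(x,|x-y|)\,\Lambda(y,|x-y|)},
\end{equation}
with constants that depend only on $n$ and $s$. Sharp kernel estimates were known for $V=0$ in smooth domains \cite{CS,Ku}, for critical potentials such as $\lambda\delta^{-2s}$ \cite{CKSV}, and for supercritical point singularities \cite{ChoSong}.

Existence is settled in Theorem \ref{thm:existence}. For $0\ne\mu\ge0$ there is a nonnegative solution if and only if $\zeta$ solves \eqref{P} with datum $1$ and
\[
\mu(\{\zeta=0\})=0,\qquad \int_\Omega\zeta\,d\mu<\infty .
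\]
The first condition concerns only $V$, and it always holds if $V\in L^1_{loc}(\Omega)$. We call such potentials \emph{admissible}. The optimal class of functions is therefore $L^1(\Omega;\zeta)$. In the setting of \cite{DGV} it contains $L^1(\Omega;\delta^s)$, and it can be much larger.

Our main result is the uniqueness criterion, Theorem \ref{thm:uniqueness}. Call a dyadic cube $Q$, of side $\ell(Q)$, \emph{light} if $V$ and $\Omega^c$ together have small capacity in $Q$. For admissible $V$, distributional solutions of \eqref{P} are unique, with no sign or boundary condition, if and only if
\begin{equation}\label{wiener}
\W(z)=\sum_{Q\text{ light}}\left(\frac{\ell(Q)}{\ell(Q)+\dist(z,Q)}\right)^{n+2s}
\end{equation}
is finite for every $z\in\partial\Omega$. In general, the nonnegative solutions are parametrized by the finite measures on the set of boundary points where the series diverges (Theorem \ref{thm:martin}). In $C^{1,1}$ domains a trace condition adapted to $V$ makes \eqref{P} well posed in the whole optimal class (Theorem \ref{thm:trace}).

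For super-singular potentials in Lipschitz domains the results are explicit. If $V\asymp\delta^{-p}$ with $p>2s$, the optimal class is $L^1(\Omega;\delta^p)$ and no boundary condition is needed. If $V=\lambda\delta^{-2s}$, one is needed however large $\lambda$ is. If $V\asymp\delta^{-2s}|\log\delta|^a$ near $\partial\Omega$, it can be dropped exactly when $a>1$.

\medskip

{\sc Comment.} The closest earlier work in method is that of Bogdan, Kulczycki and Kwa\'snicki \cite{BKK08}. For $V=0$ and arbitrary open sets they proved a uniform boundary Harnack principle and a Martin representation. Their \emph{accessible} points are those with $\Lambda(z)=\infty$. The boundary Harnack principle was extended to killed processes in \cite[Theorem 5.10]{BKK15}, and boundary limits of ratios for such processes were obtained in \cite{JK}. Proposition \ref{prop:factor} is a version of that principle, which we reprove in the form we need, and Theorem \ref{thm:martin} extends the representation in \cite{BKK08}. To our knowledge, Theorems \ref{thm:green}, \ref{thm:existence}, \ref{thm:uniqueness} and \ref{thm:trace} are new for general $V$. The test \eqref{wiener} and the uniqueness of sign-changing solutions appear to be new even for $V=0$.

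\section{Preliminaries}

We put $L_V=\Ds+V$ and $V_k=\min\{V,k\}$, and we agree that $0\cdot\infty=0$. Functions defined in an open set are extended by zero. Differential equations and inequalities are understood in distributions, and writing $L_Vu$ in $U$ presupposes that $Vu\in L^1_{loc}(U)$. The Dirac mass at $y$ is $\dirac_y$. Unless we say otherwise, the positive constants $c$, $C$ and those implicit in $\asymp$ depend only on $n$ and $s$. We often use that
\begin{equation}\label{off}
\Ds u=-J*u\quad\text{in every open set where }u=0 .
\end{equation}
The space $H^s_0(D)$ is the closure of $C_c^\infty(D)$ in $H^s(\R^n)$, and
\begin{gather*}
\E(u)=\frac12\iint_{\R^n\times\R^n}|u(x)-u(y)|^2J(x-y)\,dx\,dy,\qquad \E_V(u)=\E(u)+\int_\Omega Vu^2,\\
\Tail(u;z,r)=\int_{|y-z|>r}\frac{u(y)}{|y-z|^{n+2s}}\,dy .
\end{gather*}

\begin{definition}
Let $\mu$ be a signed Radon measure in $\Omega$, not necessarily finite. A \emph{solution} of \eqref{P} is a function $u\in L^1(\Omega)$ such that $Vu\in L^1_{loc}(\Omega)$ and
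\[
\int_\Omega u\,\Ds\varphi+\int_\Omega Vu\varphi=\int_\Omega\varphi\,d\mu\qquad\forall\varphi\in C_c^\infty(\Omega).
\]
\end{definition}

The requirement $u\in L^1(\Omega)$ is needed for the first integral to converge. Nothing else is imposed at $\partial\Omega$. The very weak and the local solutions of \cite{DGV} are solutions in this sense.

\subsection{Green kernels}

We recall some standard facts; see \cite{La}, \cite[Section 2]{BKK08} and \cite{BB}. Let $D\subset\Omega$ be open and let $V$ be bounded. Then $L_V$ has a symmetric Green kernel $\GG_{D,V}$, continuous off the diagonal of $D\times D$, with
\begin{equation}\label{riesz}
0\le\GG_{D,V}(x,y)\le C|x-y|^{2s-n},\qquad L_V\GG_{D,V}(\cdot,y)=\dirac_y\ \text{ in }D .
\end{equation}
The kernel decreases with $V$, increases with $D$, and converges along increasing unions of open sets. We write $\G_{D,V}\nu=\int_D\GG_{D,V}(\cdot,y)\,d\nu(y)$. For bounded $f$, the function $\G_{D,V}f$ is continuous in $D$ and is the weak solution in $H^s_0(D)$.

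If $U\Subset D$ is smooth, the Poisson integral $P_Uw=\G_{U,0}\big(J*(w\chi_{U^c})\big)$ satisfies $P_U1=1$, and
\begin{equation}\label{poisson}
w=\G_{U,0}\big(\Ds w\big)+P_Uw\quad\text{in }U
\end{equation}
holds for $w\in C_c^\infty(\R^n)$ and for $w=\GG_{D,0}(\cdot,y)$. If $D$ is of class $C^{1,1}$, then by \cite{CS,Ku}
\begin{equation}\label{c11}
\GG_{D,0}(x,y)\le C_D\dist(x,D^c)^s|x-y|^{s-n}.
\end{equation}

For general $V$ we define $\GG_{D,V}$ as the decreasing pointwise limit of $\GG_{D,V_k}$. We omit $D$ when $D=\Omega$, and we set
\[
\zeta_D=\G_{D,V}1,\qquad T(D)=\int_D\zeta_D,\qquad \zeta=\zeta_\Omega,\qquad Z=\{x\in\Omega:\zeta(x)=0\}.
\]
Then $\zeta_D\in H^s_0(D)$ and
\begin{equation}\label{torsion}
\E_V(\zeta_D)\le T(D),\qquad \Big(\int u\Big)^2\le T(D)\,\E_V(u)\quad\text{if }u\in H^s_0(D),\ \E_V(u)<\infty .
\end{equation}
For $V_k$ this follows from the weak formulation and the Cauchy--Schwarz inequality. It passes to the limit by weak compactness and Fatou's lemma.

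\subsection{Subsolutions}

The next four lemmas are of a standard kind. Their proofs are given in Section \ref{sec:aux}. A \emph{Green potential of $D$} is an integrable function of the form $\G_{D,0}\nu$, with $\nu\ge0$ a Radon measure in $D$.

\begin{lemma}[Kato's inequality]\label{lem:kato}
Let $u_i\in L^1(\R^n)+L^\infty(\R^n)$, $g_i\in L^1_{loc}(U)$ and $\Ds u_i\le g_i$ in $U$, for $i=1,2$. Then
\[
\Ds\max\{u_1,u_2\}\le\theta g_1+(1-\theta)g_2\ \text{ in }U,\qquad\theta=\tfrac12\big(1+\sign(u_1-u_2)\big).
\]
In particular, if $L_Vu_i\le g\in L^1_{loc}(U)$ for $i=1,2$, then $L_V\max\{u_1,u_2\}\le g$.
\end{lemma}

\begin{lemma}[Local bound]\label{lem:sup}
Let $0\le u\in L^1(\Omega)$ and $\Ds u\le a$ in a ball $B(z,2r)\subset\R^n$, where $a\ge0$ is a constant. Then $u\le Cr^{2s}\big(a+\Tail(u;z,r)\big)$ a.e.\ in $B(z,r)$.
\end{lemma}

\begin{lemma}[Maximum principle]\label{lem:mp}
Let $w\in L^1(\Omega)$ and $L_Vw\le0$ in an open set $D\subset\Omega$. If $w$ is bounded above in $\R^n$ by a Green potential of $D$, then $w\le0$.
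\end{lemma}

\begin{lemma}\label{lem:ext}
{\rm(i)} If $0\le f\in L^\infty(\Omega)$, then $\Ds\G_Vf\le f$ in $\R^n$. If $y\in\Omega$, then $\Ds\GG_V(\cdot,y)\le0$ in $\R^n\setminus\{y\}$.

\noindent{\rm(ii)} Let $u\in L^1(\Omega)$ be such that $\Ds u$ is a Radon measure in $\Omega$, and let $U\Subset\Omega$ be a ball. Then $P_U|u|\in L^1(U)$, and \eqref{poisson} holds a.e.\ for $w=u$.
\end{lemma}

\subsection{The tails of the torsion function}

Lemmas \ref{lem:sup} and \ref{lem:ext} give, for all $z\in\R^n$ and $r>0$,
\begin{equation}\label{zetasup}
\zeta\le Cr^{2s}\Lambda(z,r)\quad\text{in }B(z,r).
\end{equation}
This holds at every point, by continuity for $V_k$ and then in the limit. In particular $\Lambda(y)=\infty$ for $y\in\Omega\setminus Z$.

The function $\Lambda(z,r)$ is continuous for $r>0$ and nonincreasing in $r$. With constants that also depend on $\kappa\ge1$,
\begin{equation}\label{doubling}
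\Lambda(z',r')\asymp\Lambda(z,r)\qquad\text{if }\ r/\kappa\le r'\le\kappa r,\quad|z-z'|\le\kappa r.
\end{equation}
To bound $\Lambda(z',r')$, use \eqref{zetasup} in $B(z,2\kappa r)$ and $|y-z'|\ge|y-z|/2$ outside that ball. The other inequality follows by symmetry.

Finally, we define
\begin{equation}
K(x,y)=\frac{\zeta(x)}{|x-y|^{n+2s}\Lambda(y,|x-y|)^2}.
\end{equation}
The integral of $K(\cdot,y)$ over the sphere $|x-y|=t$ is the derivative of the locally absolutely continuous function $t\mapsto1/\Lambda(y,t)$. Hence
\begin{equation}\label{mass}
\int_{B(y,r)}K(x,y)\,dx=\frac1{\Lambda(y,r)}\qquad\text{for }y\in\Omega\setminus Z .
\end{equation}

\section{The Green function for general potentials}

\begin{theorem}\label{thm:green}
For every bounded open set $\Omega$ and every Borel function $V:\Omega\to[0,\infty]$, estimate \eqref{green} holds for all $x\ne y$ in $\Omega$, with constants that depend only on $n$ and $s$. Equivalently, $\GG_V(x,y)\asymp K(x,y)\zeta(y)$.
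\end{theorem}

\subsection{A lemma of localization}

We localize by truncation, because multiplying by a cut-off function would require regularity that we do not have. In this subsection $z\in\R^n$ is fixed and $B_t=B(z,t)$.

\begin{lemma}\label{lem:cut}
Let $0\le u\in L^1(\Omega)$ and $a\ge0$. Assume that $\Ds u\le a$ in $B_{8r}$ and $L_Vu\le a$ in $\Omega\cap B_{8r}$. Put $A=a+\Tail(u;z,4r)$. Then there is a function $v$ with $0\le v\le u$, $v=u$ in $B_r$, $v=0$ a.e.\ outside $B_{2r}$, and
\[
L_Vv\le CA\,\chi_{B_{3r}}\quad\text{in }\Omega .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:sup}, $u\le M:=Cr^{2s}A$ a.e.\ in $B_{4r}$. Take a smooth $0\le\phi\le1$ with $\phi=0$ in $B_r$, $\phi=1$ outside $B_{2r}$ and $|\Ds\phi|\le Cr^{-2s}$. The function $v=(u\chi_{B_{4r}}-M\phi)_+$ has the first three properties. In $\Omega\cap B_{3r}$, by \eqref{off},
\[
\Ds(u\chi_{B_{4r}}-M\phi)\le a-Vu+J*(u\chi_{B_{4r}^c})+CMr^{-2s}\le CA-Vu .
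\]
Lemma \ref{lem:kato} gives $\Ds v\le\theta(CA-Vu)\le CA-Vv$ there, since $\theta=1$ where $v>0$. In $\Omega\setminus\overline B_{2r}$ we have $L_Vv=-J*v\le0$. These two open sets cover $\Omega$.
\end{proof}

\begin{proposition}[Factorization, cf.\ \cite{BKK08,BKK15}]\label{prop:factor}
Let $\nu$ be a bounded nonnegative function, or a Dirac mass at a point of $\Omega\setminus B_{8r}$. Let $u=\G_V\nu$, $a\ge0$, $A=a+\Tail(u;z,4r)$ and $D=\Omega\cap B_{3r}$.

\noindent{\rm(i)} If $\nu\le a$ in $\Omega\cap B_{8r}$, then $u\le CA\zeta_D$ in $B_r$.

\noindent{\rm(ii)} If $\nu\ge a$ in $\Omega\cap B_{8r}$, then $u\ge cA\zeta_D$ in $B_r$.

\noindent In particular,
\begin{equation}\label{zetafactor}
\zeta\asymp\Lambda(z,r)\,\zeta_{\Omega\cap B(z,3r)}\quad\text{in }B(z,r).
\end{equation}
\end{proposition}

\begin{proof}
By passing to the limit from $V_k$, we may assume that $V$ is bounded. Then $u$ and $\zeta_D$ are continuous in $D$, so it is enough to argue almost everywhere.

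(i) By Lemma \ref{lem:ext}(i), we can take $v$ as in Lemma \ref{lem:cut}. Let $w=(v-CA\zeta_D)_+$. We have $L_Vw\le0$ in $D$ by Kato's inequality, and in $\Omega\setminus\overline B_{2r}$ by \eqref{off}. So $L_Vw\le0$ in $\Omega$. Since $w\le\G_0\nu$, Lemma \ref{lem:mp} gives $w=0$.

(ii) In $D$ we have $L_V(u\chi_{B_{4r}})\ge a+J*(u\chi_{B_{4r}^c})\ge cA$. Apply Lemma \ref{lem:mp} in $D$ to $cA\zeta_D-u\chi_{B_{4r}}$.

For \eqref{zetafactor}, take $\nu=a=1$ and use \eqref{doubling}.
\end{proof}

\subsection{The two-sided estimate and a uniform Hopf principle}

\begin{proof}[Proof of Theorem \ref{thm:green}]
Let $d=|x-y|$, $r=d/8$, $D=\Omega\cap B(x,3r)$ and $D'=\Omega\cap B(y,3r)$. Proposition \ref{prop:factor} with $z=x$, $\nu=\dirac_y$ and $a=0$, together with the symmetry of the kernel, gives
\[
\GG_V(x,y)\asymp\zeta_D(x)\,\G_Vf(y),\qquad f=|\cdot-x|^{-n-2s}\chi_{\Omega\setminus B(x,d/2)} .
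\]
Since $f\ge cd^{-n-2s}$ in $D'$, we have $\G_Vf(y)\ge cd^{-n-2s}\zeta_{D'}(y)$. On the other hand, $f\le Cd^{-n-2s}$, and by \eqref{riesz}
\[
\|\G_Vf\|_\infty\le C\big(d^{2s}\|f\|_\infty+d^{2s-n}\|f\|_1\big)\le Cd^{-n}.
\]
Thus $\Tail(\G_Vf;y,4r)\le Cd^{-n-2s}$, and Proposition \ref{prop:factor}(i) with $z=y$ gives $\G_Vf(y)\le Cd^{-n-2s}\zeta_{D'}(y)$. Therefore $\GG_V(x,y)\asymp d^{-n-2s}\zeta_D(x)\zeta_{D'}(y)$. We conclude by \eqref{zetafactor} and \eqref{doubling}.
\end{proof}

\begin{corollary}\label{cor:hopf}
Let $R=\diam\Omega$. For every Radon measure $\mu\ge0$,
\[
\G_V\mu\ge cR^{-n-2s}\,\zeta\int_\Omega\zeta\,d\mu\quad\text{a.e.\ in }\Omega.
\]
\end{corollary}

\begin{proof}
By \eqref{riesz}, $\zeta\le CR^{2s}$, so $\Lambda(x,d)\le C(R/d)^{2s}$ for $d\le R$. The denominator in \eqref{green} is then at most $C|x-y|^{n-2s}R^{4s}\le CR^{n+2s}$.
\end{proof}

\section{Existence. The optimal class of data}

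\begin{definition}
The potential $V$ is \emph{admissible} if $\zeta$ is a solution of \eqref{P} with datum $1$. We denote by $\MV$ the space of signed Radon measures $\mu$ in $\Omega$ such that $|\mu|(Z)=0$ and $\int_\Omega\zeta\,d|\mu|<\infty$.
\end{definition}

Every $V\in L^1_{loc}(\Omega)$ is admissible. Indeed, the functions $\G_{V_k}1$ are uniformly bounded, so one can pass to the limit in their equations by dominated convergence.

\begin{theorem}[Existence theorem]\label{thm:existence}
Let $\Omega$ be a bounded open set and let $V:\Omega\to[0,\infty]$ be a Borel function.

\noindent{\rm(i)} If $V$ is admissible, then $Z$ has Lebesgue measure zero, and $\G_V\mu$ is a solution of \eqref{P} for every $\mu\in\MV$. It satisfies $\|\G_V\mu\|_1\le\int_\Omega\zeta\,d|\mu|$, with equality if $\mu\ge0$.

\noindent{\rm(ii)} Conversely, let $\mu\ge0$, and suppose that \eqref{P} has a solution $u\ge0$, $u\not\equiv0$. Then $V$ is admissible, $\mu\in\MV$, and $u\ge\G_V\mu$.
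\end{theorem}

\begin{remarks}
1) For admissible $V$, a function $f\ge0$ in $L^1_{loc}(\Omega)$ admits a nonnegative solution if and only if $f\in L^1(\Omega;\zeta)$. Otherwise $\G_V\min\{f,k\}\to\infty$ a.e., by Corollary \ref{cor:hopf}.

2) In the setting of \cite{DGV}, \eqref{c11} gives $\zeta\le C_\Omega\delta^s$, so $L^1(\Omega;\delta^s)\subset\MV$. The very weak solution satisfies $u=\G_0(f-Vu)$, so it equals $\G_Vf$ by Lemma \ref{lem:mp}.
\end{remarks}

The proof follows the reduced measure viewpoint of \cite{BMP}, as do \cite{GV,OP}. Let $\G_{D,0}\nu$ be a Green potential of $D$, and let $u_k=\G_{D,V_k}\nu\downarrow u=\G_{D,V}\nu$. The functions $V_ku_k=\nu-\Ds u_k$ converge in $\mathcal D'(D)$. By Fatou's lemma, $Vu\in L^1_{loc}(D)$ and the \emph{defect}
\[
\lambda_\nu:=\nu-L_Vu=\lim_{k\to\infty}V_ku_k-Vu
\]
is a nonnegative measure in $D$. It has three properties.
\begin{itemize}
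\item[(D1)] If $\lambda_\nu=0$ and $0\le\nu'\le\nu$, then $\lambda_{\nu'}=0$. This holds because the defect is additive.
\item[(D2)] $\lambda_\nu=0$ in an open set $U$ if and only if $V_ku_k\to Vu$ in $L^1_{loc}(U)$. This holds because $(Vu-V_ku_k)_+\le(V-V_k)u\to0$ in $L^1_{loc}(D)$.
\item[(D3)] Let $\lambda_\nu=0$ in $U$, and let $u_k'\downarrow u'$ with $0\le u_k'\le\kappa u_k$ in $U$ for a constant $\kappa$. Then $V_ku_k'\to Vu'$ in $L^1_{loc}(U)$. Indeed, this sequence is locally equi-integrable by (D2), and it converges a.e.\ on $\{V<\infty\}$. On $\{V=\infty\}$ we have $u=u'=0$ a.e., and $V_ku_k'\le\kappa V_ku_k\to0$ in $L^1_{loc}$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
(1) Let $V$ be admissible and $y\in\Omega\setminus Z$. Put $u_k=\GG_{V_k}(\cdot,y)$ and $u=\GG_V(\cdot,y)$. By Theorem \ref{thm:green}, outside any ball centred at $y$ we have $u_k\le\kappa\,\G_{V_k}1$, with $\kappa$ independent of $k$. By (D3) and (D2), the defect of $\dirac_y$ is supported in $\{y\}$. So $L_Vu=b\dirac_y$ with $b\le1$. Then $L_{V_k}(u-b_+u_k)\le0$, and Lemma \ref{lem:mp} gives $u\le b_+u_k$. In the limit, $u\le b_+u$. As $\int u=\zeta(y)>0$, we get $b=1$.

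(2) For $0\le\varphi\in C_c^\infty(\Omega)$ and $y\in\Omega\setminus Z$, step (1) gives
\[
\int_\Omega V\GG_V(\cdot,y)\varphi\le\varphi(y)+\|\Ds\varphi\|_\infty\,\zeta(y).
\]
So Fubini's theorem allows us to integrate the equation $L_V\GG_V(\cdot,y)=\dirac_y$ against any $\mu\in\MV$. This proves (i), except for the claim $|Z|=0$.

(3) Let $u$ be as in (ii), and fix $z\in\Omega$. Take $B=B(z,3r)\Subset\Omega$ so small that $u\not\equiv0$ outside $B$. Then $F=J*(u\chi_{B^c})$ has a positive lower bound in $B$. Put $\nu=\mu+F$ in $B$. We have $L_V(u\chi_B)=\nu$ in $B$. By Lemma \ref{lem:ext}(ii), $u\chi_B\le\G_{B,0}\nu\in L^1(B)$. Lemma \ref{lem:mp} for $L_{V_k}$ gives
\[
u\chi_B=\G_{B,V_k}\big(\nu-(V-V_k)u\big).
\]
Since $(V-V_k)u\to0$ in $L^1(B)$, we get $u\chi_B=\G_{B,V}\nu$. Hence $\nu$ has zero defect in $B$. We now use (D1) twice.

First, $\nu'=\mu|_{Z\cap B}$ has zero defect. But $\int\G_{B,V}\nu'\le\int\zeta\,d\nu'=0$, so its defect is $\nu'$ itself. Thus $\mu(Z\cap B)=0$.

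Second, Lebesgue measure has zero defect in $B$. By \eqref{zetafactor} for $V_k$, we have $\G_{V_k}1\le\kappa\,\G_{B,V_k}1$ in $B(z,r)$, with $\kappa$ independent of $k$. By (D3) and (D2), $L_V\zeta=1$ in $B(z,r)$.

As $z$ is arbitrary, $V$ is admissible and $\mu(Z)=0$. The choice $u=\zeta$, $\mu=dx$ gives $|Z|=0$ in (i).

(4) For compact $E\subset\Omega$, step (2) and Lemma \ref{lem:mp} give $\G_V(\mu|_E)\le u$. Hence $\G_V\mu\le u$ and $\int\zeta\,d\mu\le\int u<\infty$.
\end{proof}

\section{Uniqueness without boundary conditions}

For an open dyadic cube $Q\subset\R^n$ we define
\begin{equation}
\Capa_V(Q)=\inf\Big\{\E(\phi)+\int_{Q\cap\Omega}Vu^2:\ \phi\in H^s(\R^n),\ u\in H^s_0(\Omega),\ \phi+u=1\text{ a.e.\ in }Q\Big\}.
\end{equation}
This is a fractional version of the capacity of Dal Maso and Mosco \cite{DM}. For $V=0$ it measures the set $Q\setminus\Omega$. For $Q\Subset\Omega$ it is at most $\int_QV$.

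\begin{definition}
A dyadic cube $Q$ is \emph{light} if $\Capa_V(Q)<\gamma\,\ell(Q)^{n-2s}$. Here $\gamma=\gamma(n,s)>0$ is a small constant, fixed in Lemma \ref{lem:cubes}.
\end{definition}

Any smaller $\gamma$ serves equally well. Recall the series $\W(z)$ from \eqref{wiener}.

\begin{theorem}[Uniqueness theorem]\label{thm:uniqueness}
Let $\Omega$ be a bounded open set and let $V$ be admissible, for instance $V\in L^1_{loc}(\Omega)$. The following are equivalent.
\begin{itemize}
\item[\rm(a)] For every $\mu$, problem \eqref{P} has at most one solution.
\item[\rm(b)] The only nonnegative solution with $\mu=0$ is $u=0$.
\item[\rm(c)] $\Lambda(z)<\infty$ for every $z\in\partial\Omega$.
\item[\rm(d)] $\W(z)<\infty$ for every $z\in\partial\Omega$.
\end{itemize}
If they hold, every solution with $\mu\ge0$ is nonnegative.
\end{theorem}

No uniformity in $z$ is required in (c) or (d). The proof occupies the rest of this section.

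\subsection{The Wiener series and the torsion function}

We first estimate $T$ by counting light cubes. The two alternatives in the next lemma go back to Molchanov and Maz'ya, who used them to estimate the bottom of the spectrum; see \cite{MS}.

\begin{lemma}\label{lem:cubes}
If $\gamma$ is small enough, the following hold for every dyadic cube $Q$ and every $u\in H^s_0(\Omega)$ with $\E_V(u)<\infty$.

\noindent{\rm(i)} If $Q$ is light, then $\int_Q\zeta\ge c\,\ell(Q)^{n+2s}$.

\noindent{\rm(ii)} If $Q$ is not light, then $(\int_Qu)^2\le C\ell(Q)^{n+2s}\E_Q(u)$, where
\[
\E_Q(u)=\frac12\iint_{Q\times Q}|u(x)-u(y)|^2J(x-y)\,dx\,dy+\int_QVu^2 .
\]
\noindent{\rm(iii)} In both cases $(\int_Qu)^2\le CS(Q)\,\E_V(u)$, where $S(Q)$ is the sum of $\ell(Q')^{n+2s}$ over all light cubes $Q'\subseteq Q$.
\end{lemma}

\begin{proof}
By scaling we may assume that $\ell(Q)=1$.

(i) Take a pair $(\phi,v)$ as in the definition of $\Capa_V(Q)$, with $\E(\phi)+\int_QVv^2<\gamma$. After truncation, both functions take values in $[0,1]$. Fix $\eta\in C_c^\infty(Q)$ with $0\le\eta\le1$ and $\int\eta=1/2$. Then $\psi=\eta v=\eta(1-\phi)$ belongs to $H^s_0(\Omega\cap Q)$, and
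\[
\E_V(\psi)\le2\E(\eta)+2\E(\phi)+\int_QVv^2\le C .
\]
By the Sobolev inequality, $\int\psi\ge\frac12-C\gamma^{1/2}$. We fix $\gamma\le1$ so that this is at least $\frac14$. Then \eqref{torsion} gives $\int_Q\zeta\ge T(\Omega\cap Q)\ge c$.

(ii) We may assume that $\int_Qu=1$. By the Poincar\'e inequality, $\|1-u\|_{H^s(Q)}^2\le C\E_Q(u)$. By the extension theorem \cite[Theorem 5.4]{DPV}, there is $\phi\in H^s(\R^n)$ with $\phi=1-u$ in $Q$ and $\E(\phi)\le C\E_Q(u)$. Hence $\gamma\le\Capa_V(Q)\le C\E_Q(u)$.

(iii) If $Q$ is light, then $S(Q)\ge1$ and the Sobolev inequality suffices. Otherwise fix an integer $N\ge1$. Starting from $Q$, subdivide each cube as long as its side exceeds $2^{-N}$ and none of its children is light. The final cubes $P$ partition $Q$ up to a null set. None of them is light, and each has a light child or has side $2^{-N}$. Thus
\[
\sum_P\ell(P)^{n+2s}\le2^{n+2s}S(Q)+2^{-2sN},\qquad\sum_P\E_P(u)\le\E_V(u).
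\]
Apply (ii) to each $P$, sum using the Cauchy--Schwarz inequality, and let $N\to\infty$.
\end{proof}

\begin{proposition}\label{prop:wiener}
For every Borel potential $V\ge0$ and every $z\in\R^n$,
\[
1+c\,\W(z)\le\Lambda(z)\le e^{C\W(z)} .
\]
\end{proposition}

\begin{proof}
Write $B_r=B(z,r)$. Let $\Sigma(r)$ be the sum of $\ell(Q)^{n+2s}$ over the light cubes contained in $B_r$. The least $r$ with $Q\subset B_r$ is comparable to $\ell(Q)+\dist(z,Q)$. So Tonelli's theorem gives
\begin{equation}\label{layer}
\W(z)\asymp\int_0^\infty\frac{\Sigma(r)}{r^{n+2s}}\frac{dr}r,\qquad
\Lambda(z)-1\asymp\int_0^\infty\frac1{r^{n+2s}}\Big(\int_{B_r}\zeta\Big)\frac{dr}r .
\end{equation}
The maximal light cubes in $B_r$ are disjoint. The sum of $\ell(Q')^{n+2s}$ over all dyadic subcubes $Q'$ of a cube $Q$ equals $C\ell(Q)^{n+2s}$. By Lemma \ref{lem:cubes}(i), $\Sigma(r)\le C\int_{B_r}\zeta$. This proves the lower bound.

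For the upper bound, \eqref{zetafactor} gives
\[
\Lambda(z,r/2)\le\Lambda(z,r)+Cr^{-n-2s}\int_{B_r}\zeta\le\Lambda(z,r)\big(1+Cr^{-n-2s}T(\Omega\cap B_{3r})\big).
\]
We iterate over $r=2^j$, $j\in\mathbb Z$. Since $\Lambda(z,r)=1$ for large $r$ and $T$ is monotone, we get
\begin{equation}\label{gronwall}
\log\Lambda(z)\le C\int_0^\infty\frac{T(\Omega\cap B_r)}{r^{n+2s}}\frac{dr}r .
\end{equation}
Let $D=\Omega\cap B_r$. Up to a null set, $B_r$ is covered by at most $3^n$ dyadic cubes with side in $[r,2r)$. They are contained in $B_{\kappa r}$, where $\kappa=1+2\sqrt n$. Lemma \ref{lem:cubes}(iii) for $u=\zeta_D$ and \eqref{torsion} give $T(D)^2\le C\Sigma(\kappa r)T(D)$. So $T(D)\le C\Sigma(\kappa r)$, and we conclude by \eqref{gronwall} and \eqref{layer}.
\end{proof}

\subsection{A boundary estimate for integrable subsolutions}

\begin{lemma}\label{lem:cover}
Let $V$ be admissible, $0\le w\in L^1(\Omega)$ and $L_Vw\le0$ in $\Omega$. If finitely many balls $B(z_j,r_j)$ cover $\partial\Omega$, then
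\[
\int_\Omega w\le C\int_\Omega wg,\qquad g=\max_j\Lambda(z_j,4r_j)\,\chi_{B(z_j,3r_j)} .
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:cut} with $u=\zeta$ and $a=1$ in each ball, and call the resulting functions $v_j$. Let
\[
\psi=\zeta-\max_jv_j .
\]
This function is bounded and nonnegative, it has compact support in $\Omega$, and $V\psi\in L^1(\Omega)$. By Kato's inequality, $L_V\psi\ge1-Cg$ in $\Omega$.

We use $\psi$ as a test function. Put $h=1-Cg$ in $\Omega$ and $h=-J*\psi$ in $\Omega^c$, so that $h$ is bounded. By \eqref{off}, the inequality $\Ds\psi\ge h-V\psi$ holds outside the support of $\psi$ as well as in $\Omega$. So it holds in $\R^n$. Denote mollification by a subscript $\ee$. For small $\ee$,
\[
0\ge\int w\,\Ds\psi_\ee+\int Vw\psi_\ee\ge\int wh_\ee-\int w(V\psi)_\ee+\int Vw\psi_\ee .
\]
By Lemma \ref{lem:sup}, $w$ is locally bounded in $\Omega$, so $\int w(V\psi)_\ee\to\int Vw\psi$. By dominated convergence, $\int Vw\psi_\ee\to\int Vw\psi$ and $\int wh_\ee\to\int wh$. Hence $\int_\Omega w(1-Cg)\le0$.
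\end{proof}

\subsection{Large solutions}

Let $\A=\{z\in\partial\Omega:\W(z)=\infty\}$. By Proposition \ref{prop:wiener}, this is the Borel set of boundary points where $\Lambda(z)=\infty$. For $y\in\Omega\setminus Z$ put $N_y=\GG_V(\cdot,y)/\zeta(y)$. By Theorem \ref{thm:green} and \eqref{mass},
\begin{equation}\label{N}
\int_\Omega N_y=1,\qquad N_y\asymp K(\cdot,y)\le\frac{\zeta}{|\cdot-y|^{n+2s}},\qquad\int_{B(y,r)}N_y\asymp\frac1{\Lambda(y,r)} .
\end{equation}

\begin{theorem}\label{thm:martin}
Let $V$ be admissible. For each $z\in\A$, the functions $N_y$ converge weakly in $L^1(\Omega)$ as $y\to z$. The limit $M_z$ solves \eqref{P} with $\mu=0$, has integral $1$, and satisfies $M_z\asymp K(\cdot,z)$. For $0\le\mu\in\MV$, the formula
\[
u=\G_V\mu+\int_\A M_z\,d\sigma(z)
\]
is a bijection between the finite measures $\sigma\ge0$ on $\A$ and the nonnegative solutions of \eqref{P}.
\end{theorem}

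\begin{proof}
By Theorem \ref{thm:existence} we may assume that $\mu=0$.

(1) \emph{Limit points.} Let $y_j\to z\in\A$ with $y_j\in\Omega\setminus Z$. Such sequences exist because $|Z|=0$. By \eqref{N},
\[
\limsup_{j\to\infty}\int_{B(z,r)}N_{y_j}\le\frac C{\Lambda(z,2r)},
\]
and the right-hand side tends to $0$ with $r$. Outside $B(z,r)$ we have $N_{y_j}\le Cr^{-n-2s}\zeta$ for large $j$. So the sequence is equi-integrable. Any weak limit point $M$ has integral $1$ and satisfies $M\asymp K(\cdot,z)$. Since $V\zeta\in L^1_{loc}(\Omega)$, the same bound lets us pass to the limit in the term $VN_{y_j}$. Hence $L_VM=0$ in $\Omega$.

(2) \emph{The boundary measure.} Let $h\ge0$ be a solution with $\mu=0$, and let $h_j=\min\{h,j\zeta\}$. Then $h_j\uparrow h$ a.e. By Kato's inequality, $\nu_j=L_Vh_j$ is a nonnegative measure, and $\nu_j\to0$ in $\mathcal D'(\Omega)$. By Theorem \ref{thm:existence} and Lemma \ref{lem:mp}, $\nu_j\in\MV$ and
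\begin{equation}\label{hj}
h_j=\G_V\nu_j=\int N_y\,d\sigma_j(y),\qquad\sigma_j=\zeta\nu_j .
\end{equation}
The mass of $\sigma_j$ is $\int h_j$. Along a subsequence, $\sigma_j$ converges weakly on $\overline\Omega$ to a measure $\sigma$ on $\partial\Omega$ of mass $\int h$. Since $K(x,\cdot)$ is continuous near $\partial\Omega$ for $x\in\Omega$,
\begin{equation}\label{hlower}
h\ge c\int K(\cdot,z)\,d\sigma(z).
\end{equation}
Moreover, by \eqref{N}, for every $r>0$,
\[
\int_{\{\delta<2r\}}h\ge c\liminf_{j\to\infty}\int_{\{\delta<r\}}\frac{d\sigma_j(y)}{\Lambda(y,r)}\ge c\int\frac{d\sigma(z)}{\Lambda(z)} .
\]
The left-hand side tends to $0$ with $r$. So $\sigma$ is concentrated on $\A$.

(3) \emph{The limit exists.} We use the classical argument of the largest multiple. Let $M,M'$ be two limit points at $z\in\A$. Let $t$ be the largest number such that $h=M-tM'\ge0$, and apply step (2) to $h$. Given $r>0$, we have $h\le Cr^{-n-2s}\zeta$ outside $B(z,r)$, so $h_j=h$ there for large $j$. By \eqref{off}, $\nu_j=J*(h-h_j)\to0$ uniformly in $\Omega\setminus\overline B(z,2r)$. Hence $\sigma=(\int h)\dirac_z$, and \eqref{hlower} gives $h\ge c(\int h)M'$. By the choice of $t$, this forces $h=0$. Comparing integrals gives $M=M'$.

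(4) \emph{Representation.} Let $g\in L^\infty(\Omega)$. Define $\Phi(y)=\int gN_y$ on $\Omega\setminus Z$ and $\Phi(z)=\int gM_z$ on $\A$. By step (3), this bounded function is continuous at each point of $\A$. In particular $z\mapsto M_z\in L^1(\Omega)$ is weakly continuous, hence measurable. Let $h$ and $\sigma$ be as in step (2). Since $\sigma$ is concentrated on $\A$, we have $\int\Phi\,d\sigma_j\to\int\Phi\,d\sigma$. So \eqref{hj} gives $h=\int M_z\,d\sigma$. Conversely, every such integral is a solution by Fubini's theorem, because $M_z\le C\delta^{-n-2s}\zeta$.

(5) \emph{Injectivity.} Suppose that $\int M_z\,d\sigma=\int M_z\,d\sigma'$. Let $E\subset\A$ be compact and let $U\supset E$ be open. The solution $w=\int_EM_z\,d\sigma-\int_UM_z\,d\sigma'$ satisfies
\[
w\le\min\Big\{\int_EM_z\,d\sigma,\ \int_{\A\setminus U}M_z\,d\sigma'\Big\}.
\]
Since $\dist(E,U^c)>0$, the right-hand side is at most a multiple of $\zeta$. By Lemma \ref{lem:mp}, $w\le0$. Integration gives $\sigma(E)\le\sigma'(U)$. By regularity and symmetry, $\sigma=\sigma'$.
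\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniqueness}]
Clearly (a) implies (b). Theorem \ref{thm:martin} shows that (b) implies (d), and Proposition \ref{prop:wiener} shows that (c) and (d) are equivalent.

Assume (c). Let $0\le w\in L^1(\Omega)$ satisfy $L_Vw\le0$ in $\Omega$, and let $\tau>0$. For each integer $m\ge1$ choose $\rho_m>0$ such that
\[
m\int_{\{\delta<3\rho_m\}}w\le\tau2^{-m}.
\]
To each $z\in\partial\Omega$ attach the ball $B(z,\rho_m)$ with $m=\lceil\Lambda(z)\rceil$, and select finitely many of these balls that cover $\partial\Omega$. The function $g$ of Lemma \ref{lem:cover} is then at most $\sum_mm\chi_{\{\delta<3\rho_m\}}$. Hence $\int w\le C\tau$, and so $w=0$.

By Kato's inequality, this applies to $w=|u_1-u_2|$ for two solutions with the same datum, which gives (a). It also applies to $w=(-u)_+$ when $\mu\ge0$, which gives the last assertion.
\end{proof}

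\section{Traces. Well-posedness in smooth domains}

When $\A\ne\emptyset$, a boundary condition is needed to single out $\G_V\mu$. The following one works for all admissible potentials and all data in $\MV$.

\begin{theorem}\label{thm:trace}
Let $\Omega$ be of class $C^{1,1}$, let $V$ be admissible, and let $\mu\in\MV$. Then \eqref{P} has exactly one solution such that
\begin{equation}\label{trace}
\lim_{\ee\to0}\int_{\{\delta<\ee\}}|u(x)|\,\Lambda(x,\ee)\,dx=0,
\end{equation}
namely $u=\G_V\mu$.
\end{theorem}

\begin{remark}
Since $\zeta\le C_\Omega\delta^s$, we have $\Lambda(x,\ee)\le C_\Omega\ee^{-s}$ for $\delta(x)<\ee<1$. So \eqref{trace} is weaker than the condition $u/\delta^s\in L^1(\Omega)$ of \cite{DGV}. For $V=0$ it reads $\ee^{-s}\int_{\{\delta<\ee\}}|u|\to0$, an averaged form of the zero trace condition of Nguyen and V\'eron \cite{NV}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:trace}]
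Here constants may depend on $\Omega$. Put $S_\ee=\{x\in\Omega:\delta(x)<\ee\}$.

(1) Let $u_1,u_2$ be solutions that satisfy \eqref{trace}. Apply Lemma \ref{lem:cover} to $w=|u_1-u_2|$, with $z_j\in\partial\Omega$ and $r_j=\ee/3$. By \eqref{doubling}, $g\le C\Lambda(\cdot,\ee)\chi_{S_\ee}$ in $\Omega$. Letting $\ee\to0$ gives $w=0$.

(2) Let $z\in\partial\Omega$. By \eqref{c11}, $\zeta_{\Omega\cap B(z,3r)}(x)\le Cr^s|x-z|^s$. So \eqref{zetafactor} gives $\zeta(x)\le C\Lambda(z,r)r^s|x-z|^s$ in $B(z,r)$. Inserting this in \eqref{Lambda}, we get
\begin{equation}\label{growth}
\ee^s\Lambda(z,\ee)\le Cr^s\Lambda(z,r),\qquad0<\ee\le r .
\end{equation}

(3) By Theorem \ref{thm:green},
\[
\int_{S_\ee}|\G_V\mu|\,\Lambda(x,\ee)\,dx\le C\int_\Omega H_\ee\,\zeta\,d|\mu|,\qquad H_\ee(y)=\int_{S_\ee}K(x,y)\Lambda(x,\ee)\,dx .
\]
By dominated convergence, it suffices to show that $H_\ee\le C$ and $H_\ee\to0$ pointwise in $\Omega\setminus Z$.

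The part of $H_\ee(y)$ where $|x-y|\le\ee$ is bounded, by \eqref{doubling} and \eqref{mass}. It vanishes when $2\ee<\delta(y)$.

Now let $x\in S_\ee$ with $d=|x-y|>\ee$, and let $z$ be a boundary point nearest to $x$. By \eqref{zetasup}, \eqref{doubling} and \eqref{growth},
\[
\zeta(x)\Lambda(x,\ee)\le C\ee^{2s}\Lambda(z,\ee)^2\le Cd^{2s}\Lambda(y,d)^2 .
\]
So the remaining part of $H_\ee(y)$ is at most $C\int_{S_\ee\setminus B(y,\ee)}|x-y|^{-n}dx$. This is bounded, because $|S_\ee\cap B(y,t)|\le C\ee t^{n-1}$ for $t\ge\ee$. For fixed $y$ it tends to $0$, because $|S_\ee|\to0$.
\end{proof}

\section{Super-singular potentials}

For potentials that vary moderately at the scale $\delta$, capacities can be avoided.

\begin{theorem}\label{thm:super}
Let $\Omega$ be a bounded Lipschitz domain. Let $V\ge0$ be finite, and assume that for some $\kappa\ge1$
\[
V(x)/\kappa\le V(y)\le\kappa V(x)\qquad\text{whenever }|x-y|\le\delta(x)/2 .
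\]
Put
\[
m=\frac1{V+\delta^{-2s}},\qquad I(z)=\int_\Omega\frac{m(x)}{|x-z|^{n+2s}}\,dx .
\]
{\rm(i)} We have $\A=\{z\in\partial\Omega:I(z)=\infty\}$. So solutions of \eqref{P} are unique if and only if $I$ is finite on $\partial\Omega$.

\noindent{\rm(ii)} If $I$ is bounded on $\partial\Omega$, then $\zeta\asymp m$, with constants that depend on $\Omega$ and $V$. In that case, for a Radon measure $\mu\ge0$, problem \eqref{P} has a solution if and only if $\int m\,d\mu<\infty$.
\end{theorem}

\begin{proof}
Here constants may depend on $\Omega$ and $V$. The potential is locally bounded, hence admissible. Given $x\in\Omega$, let $B=B(x,\delta(x)/2)$. Take $\eta\in C_c^\infty(B)$ with $0\le\eta\le1=\eta(x)$ and $|\Ds\eta|\le C\delta(x)^{-2s}$. Then $L_{V_k}\eta\le C/m(x)$, so $\G_{V_k}1\ge cm(x)\eta$ by Lemma \ref{lem:mp}. Hence $\zeta\ge cm$ and $\Lambda(z)\ge cI(z)$.

Since $\Omega$ is Lipschitz, $\int_{\Omega^c}J(x-y)\,dy\ge c\delta(x)^{-2s}$. So $\E_V(u)\ge c\int u^2/m$ for $u\in H^s_0(\Omega)$. By the Cauchy--Schwarz inequality and \eqref{torsion},
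\[
T(D)^2\le\int_Dm\,\int_D\frac{\zeta_D^2}m\le C\,T(D)\int_Dm .
\]
Now \eqref{gronwall} gives $\log\Lambda(z)\le CI(z)$. This proves (i).

In case (ii), $\Lambda$ is bounded on $\partial\Omega$, so $\Lambda(x,\delta(x)/6)\le C$ by \eqref{doubling}. By \eqref{zetafactor}, $\zeta(x)\le C\zeta_B(x)$. Comparison with the constant potentials $0$ and $V(x)/\kappa$ gives $\zeta_B\le\min\{C\delta(x)^{2s},\kappa/V(x)\}\le Cm(x)$. The last assertion follows from Theorems \ref{thm:existence} and \ref{thm:uniqueness}.
\end{proof}

\begin{remark}
For any $\Omega$ and $V$, the same argument gives $T(D)\le\int_DV^{-1}$. So for admissible $V$, uniqueness holds whenever $\int_\Omega V(x)^{-1}|x-z|^{-n-2s}dx<\infty$ for all $z\in\partial\Omega$.
\end{remark}

\begin{example}
Let $\Omega$ be Lipschitz and $V\asymp\delta^{-2s}\omega(\delta)$, where $\omega$ is positive and nonincreasing and $\omega(t/2)\asymp\omega(t)$. In this example constants may depend on all the data. We bound $I(z)$ from above using $\delta(x)\le|x-z|$, and from below by integrating over an interior cone. The result is that solutions are unique if and only if
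\begin{equation}\label{dini}
\int_0^1\frac{dt}{t\,\omega(t)}<\infty .
\end{equation}
If \eqref{dini} fails, then $\A=\partial\Omega$. This happens for $V=\lambda\delta^{-2s}$ with any $\lambda>0$, and for $V\asymp\delta^{-2s}|\log\delta|$ near $\partial\Omega$.

If \eqref{dini} holds, then $\zeta\asymp1/V$ and the optimal class is $L^1(\Omega;1/V)$. By Corollary \ref{cor:hopf}, the solution with bounded datum $0\not\equiv f\ge0$ satisfies $u\asymp1/V$. In particular, $V\asymp\delta^{-p}$ with $p>2s$ gives the exact flatness rate $u\asymp\delta^p$. The upper bounds in \cite[Section 5]{DGV} are $\delta^{s+\ee}$ for $\ee<s$ and, in the radial case, $\delta^{p-1}$.
\end{example}

\section{Auxiliary results. Proofs of the preliminary lemmas}\label{sec:aux}

\begin{proof}[Proof of Lemma \ref{lem:kato}]
For $\tau>0$ let $\Phi(a,b)=\frac12\big(a+b+\sqrt{(a-b)^2+\tau^2}\big)$. This function is smooth and convex, and its partial derivatives lie in $[0,1]$. Let $\mathbf u_\ee$ be the mollification of $(u_1,u_2)$. By convexity, in any compact subset of $U$ and for small $\ee$,
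\[
\Ds\Phi(\mathbf u_\ee)\le\nabla\Phi(\mathbf u_\ee)\cdot\Ds\mathbf u_\ee\le\sum_{i=1}^2\partial_i\Phi(\mathbf u_\ee)\,(g_i)_\ee .
\]
Let $\ee\to0$ and then $\tau\to0$. The left-hand side converges in distributions and the right-hand side in $L^1_{loc}(U)$. For the last assertion take $g_i=g-Vu_i$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sup}]
We average the Poisson kernel over the radius, as in \cite{Bo,BKK08}. Assume that $z=0$ and $r=1$. By \eqref{poisson}, the mollifications of $u$ satisfy
\[
u_\ee(x)\le Ca+C\int_{|y|>R}\left(\frac{R^2-|x|^2}{|y|^2-R^2}\right)^s\frac{u_\ee(y)}{|x-y|^n}\,dy
\]
for $|x|<1$, $\frac54<R<\frac32$ and small $\ee$. Since $s<1$, the average of the kernel over $R$ is at most $C|y|^{-n-2s}\chi_{\{|y|>5/4\}}$. Now let $\ee\to0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mp}]
Let $w\le\G_{D,0}\nu$. By Kato's inequality, $\Ds w_+\le0$ in $D$. So $w_+$ is locally bounded in $D$, by Lemma \ref{lem:sup}. Let $U\Subset D$ be smooth, and apply \eqref{poisson} to the mollifications of $w_+$. They converge in $L^1$, and boundedly a.e.\ near $\partial U$. Hence, a.e.\ in $U$,
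\[
w_+\le P_Uw_+\le P_U\G_{D,0}\nu=\G_{D,0}\nu-\G_{U,0}\nu .
\]
The right-hand side tends to zero a.e.\ as $U\uparrow D$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ext}]
(i) Let $U\Subset\Omega$ be smooth and $u=\G_{U,V_k}f$. By \eqref{c11}, $(u-\tau)_+$ has compact support in $U$ for $\tau>0$. We have $\Ds(u-\tau)_+\le f$ in $U$ by Kato's inequality, and outside that support by \eqref{off}. So the inequality holds in $\R^n$. Let $\tau\to0$, then $U\uparrow\Omega$, then $k\to\infty$. The same proof applies to $\GG_{U,V_k}(\cdot,y)$ in $\R^n\setminus\{y\}$.

(ii) Take a ball $D$ with $U\Subset D\Subset\Omega$, and let $\sigma$ be the restriction of $\Ds u$ to $D$. Formula \eqref{poisson} holds for $\G_{D,0}\sigma$, and $P_U\G_{D,0}|\sigma|\le\G_{D,0}|\sigma|\in L^1$. The function $h=u-\G_{D,0}\sigma$ satisfies $\Ds h=0$ in $D$. By Lemmas \ref{lem:kato} and \ref{lem:sup}, it is locally bounded in $D$. So $P_U|h|$ is bounded, and $h=P_Uh$ in $U$ by mollification, as in the preceding proof.
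\end{proof}

\section{Comments, extensions, and open problems}

\subsection{Sign-changing data}
The condition $\mu\in\MV$ is sufficient for data of any sign. We have proved it necessary for nonnegative data and nonnegative solutions. Under the conditions of Theorem \ref{thm:uniqueness}, the sign restriction on the solution can be dropped. We have not characterized the sign-changing data that are solvable only through cancellation.

\subsection{Traces in rough sets}
The uniqueness part of Theorem \ref{thm:trace} holds in every bounded open set. The proof that $\G_V\mu$ satisfies \eqref{trace} uses the smoothness of $\partial\Omega$. We do not know for which open sets it remains true.

\subsection{Other operators}
Both \eqref{green} and \eqref{wiener} rest on the lower bound in Proposition \ref{prop:factor}, which comes from long jumps and has no counterpart for $s=1$. It would be interesting to find the corresponding uniqueness criterion for the spectral fractional Laplacian, whose jump kernel degenerates at the boundary.

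\noindent{\sc Keywords.} Fractional Laplacian, singular potentials, Green function, torsion function, Wiener criterion, large solutions.

\noindent{\sc Mathematics Subject Classification.} 35R11, 35J10, 35J08, 31B15, 31C35.

\end{document}
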